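# Graviton plus vector boson production beyond NLO in QCD at the LHC

Claude

*Autonomous unpublished manuscript*

**Abstract**

We extend the QCD prediction for $Z/W^\pm$ plus graviton production in the large extra dimension model beyond next-to-leading order. We derive an all-order threshold formula for the cross section with equal cuts on the boson and the missing transverse momenta. These cuts make soft gluon recoil a leading-power effect, and we reduce it to a one-dimensional integral of a function known to three loops. The result is a complete NNLL resummation for every graviton mass, with all leading-power threshold logarithms at NNLO. For heavy modes we also obtain the two-loop constant, which gives N³LL accuracy. The acceptance of the missing momentum cut is independent of the hard loop amplitudes and is determined at leading power through N³LO.

## 1 Introduction

Large extra dimensions offer an explanation of the hierarchy between the electroweak and Planck scales [1]. In this model gravity propagates in $d\ge2$ compact dimensions of size $R$. In four dimensions it appears as a tower of spin-2 modes coupled to the energy momentum tensor. Real emission rates are sums over the mode mass $m$ [2]:

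$$
\sigma^{KK}=\int dm^2\,\rho(m)\,\sigma(m),\qquad \rho(m)=\frac{R^d\,m^{d-2}}{(4\pi)^{d/2}\,\Gamma(d/2)} . \tag{1}
$$

One signal is a vector boson $V=Z,W^\pm$ recoiling against an invisible graviton $G$. The $Z$ channel has been searched for at the LHC [3].

Kumar, Mathews, Ravindran and Seth computed this process at next-to-leading order (NLO) and found K-factors between 1.2 and 1.8 [4]. Matching to parton showers [5] and the loop-induced gluon fusion channel [6] came later. For inclusive graviton production, NNLO and resummed results exist [7, 8]. To our knowledge, the quark-initiated $VG$ process has not been taken beyond NLO with parton showers.

Threshold resummation is known for the invariant mass distribution of any colourless system [9]. It has also been developed in single-particle-inclusive kinematics [10], where Kidonakis and Tonero have given N³LO soft corrections for colourless final states [11]. The cross section of [4] is of neither type, because it has equal transverse momentum cuts on both particles.

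Such cuts are known to be sensitive to soft radiation [12, 13]. The inclusion of recoil in threshold resummation is due to Laenen, Sterman and Vogelsang [14], and the factorization beyond NLL was given in [15]. The soft function it requires was computed to two loops in [16] and to three loops in [17].

Here we use these results to solve the threshold problem with both cuts imposed. The main result is eq. (17), with the recoil factor of eq. (16). This is not a complete NNLO calculation. Terms that are power suppressed at threshold remain at NLO, and the two-loop constant is obtained only for heavy modes. All results are analytic, and we present no hadronic cross sections in numerical form.

In sec. 2 we derive the resummed cross section. In sec. 3 we evaluate it to NNLO and treat heavy modes, the sum over the tower and the acceptance. Sec. 4 contains the conclusions.

## 2 Graviton plus vector boson production

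We consider

$$
q_a(p_1)+\bar q_b(p_2)\to V(k)+G(q)+X(l),
$$

where $l$ is the total momentum of the QCD radiation and $s=(p_1+p_2)^2$. Quarks are massless. We omit top mass effects, including the axial singlet remainder of the top-bottom doublet, which starts at two loops. The $Z$ and $W^\pm$ cases are treated together, since their couplings and parton fluxes do not enter the soft factors.

Writing $p=P_T^{min}$, we study two selections:

$$
\text{A}:\ k_T>p,\qquad\qquad \text{B}:\ k_T>p\ \text{ and }\ q_T>p .
$$

Selection B is the pair of transverse momentum cuts of [4], with the missing momentum identified with that of the graviton. Ref. [4] replaces $q_T$ by $k_T$ when no jet is resolved, and thus applies A to those events.

We define

$$
M_V=\sqrt{p^2+m_V^2},\quad M_G=\sqrt{p^2+m^2},\quad Q=M_V+M_G,\quad v_V=\frac p{M_V},\quad v_G=\frac p{M_G}. \tag{2}
$$

In the partonic centre of mass frame, selection B implies $\sqrt s-Q\ge l^0$. For selection A we have $q_T\ge p-l_T$, and convexity of $\sqrt{q_T^2+m^2}$ gives $\sqrt s-Q\ge(1-v_G)\,l^0$. For $m>0$, all radiation is therefore soft in both cases when $z=Q^2/s\to1$.

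This limit controls the large-$N$ behaviour of the moments

$$
\hat\sigma_N=\int_0^1dz\,z^{N-1}\,\hat\sigma(s=Q^2/z). \tag{3}
$$

The hadronic moments in $Q^2/S$ are $\sum_{ab}f_{a,N+1}f_{b,N+1}\hat\sigma_{ab,N}$. By leading power we mean that terms of relative order $\ln^kN/N$ are dropped. We use $a_s=\alpha_s/4\pi$, $\bar N=Ne^{\gamma_E}$ and $\beta_0=\frac{11}3C_A-\frac23n_f$.

### 2.1 Leading Order Calculation

The two-body phase space is

$$
d\Phi_2=\frac{d^2k_T\,dk_z}{16\pi^2E_VE_G}\;\delta(\sqrt s-l^0-E_V-E_G), \tag{4}
$$

with $l=0$ at this order. Near threshold we put $k_T=p+\delta$, so that

$$
\sqrt s-Q=(v_V+v_G)\,\delta+\frac{Q\,k_z^2}{2M_VM_G}.
$$

The measure $z^{N-1}dz$ becomes $(2/Q)\,e^{-\lambda(\sqrt s-Q)}\,d\sqrt s$, with $\lambda=2N/Q$. The integrals over $\delta>0$ and $k_z$ are elementary and give

$$
\hat\sigma_N^{(0)}=\frac{\sqrt{\pi M_VM_G}}{16\pi\,Q^3N^{3/2}}\;\overline{|M_0|^2}. \tag{5}
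$$

Here $\overline{|M_0|^2}$ is the averaged Born matrix element given in [4], evaluated at

$$
s=Q^2,\qquad t=u=m_V^2-QM_V. \tag{6}
$$

The two selections coincide at this order.

### 2.2 Beyond Next-to-Leading Order

We use the threshold factorization theorem for the production of a colourless system [14, 15, 16]. When all components of $l$ are small, it states that to all orders, and up to powers of $l/Q$,

$$
d\hat\sigma_{q\bar q}=\frac1{2s}\,\overline{|M_0|^2}\;H(\mu)\int d^4l\;S(l,\mu)\;d\Phi_2(p_1+p_2-l;\,k,q). \tag{7}
$$

Here $\mu_R=\mu_F=\mu$ in the $\overline{\rm MS}$ scheme. The hard function $H$ is the squared virtual amplitude, with its infrared poles minimally subtracted, divided by the Born term. The soft function $S$ describes radiation of total momentum $l$ from two incoming light-like Wilson lines. The $qg$ channel is power suppressed.

#### 2.2.1 Real Emission

The function $S$ is invariant under boosts along the beam and rotations about it. Its Laplace transform with a vector $x$ therefore depends only on

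$$
\lambda^2=x_0^2-x_3^2,\qquad r=x_T^2/\lambda^2 .
$$

Its anomalous dimension does not depend on $r$ [17]. With $\nu=2e^{-\gamma_E}/\lambda$, we can thus write

$$
\int d^4l\;e^{-x\cdot l}\,S(l,\mu)=S_0(\nu,\mu)\;\mathcal R\big(r,a_s(\nu)\big),\qquad \mathcal R(0)=1 . \tag{8}
$$

The first factor is the Drell–Yan threshold soft function:

$$
\ln S_0=c_1a_s(\nu)+c_2a_s^2(\nu)+\dots+\int_{\nu^2}^{\mu^2}\frac{d\bar\mu^2}{\bar\mu^2}\Big[A\big(a_s(\bar\mu)\big)\ln\frac{\bar\mu^2}{\nu^2}-\gamma\big(a_s(\bar\mu)\big)\Big]. \tag{9}
$$

We expand $A=\sum A_ia_s^i$ and $\gamma=\sum\gamma_ia_s^i$. The one-loop coefficients are $A_1=4C_F$, $\gamma_1=0$ and $c_1=2\zeta_2C_F$. At two loops,

$$
\begin{aligned}
A_2&=C_FC_A\Big(\tfrac{268}9-8\zeta_2\Big)-\tfrac{40}9C_Fn_f,\\
\gamma_2&=C_FC_A\Big(28\zeta_3-\tfrac{808}{27}\Big)+\tfrac{112}{27}C_Fn_f+\beta_0c_1 .
\end{aligned}
$$

The coefficients $c_2$, $A_3$ and $\gamma_3$ are listed in Appendix C of [17].

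The second factor is $\mathcal R=\exp\sum_i a_s^i\,w_i(r)$, with [16, 17]

$$
\begin{aligned}
w_1&=4C_F\,H_2,\\
w_2&=A_2H_2+4\beta_0C_F\,(H_3-H_{2,1})-8C_FC_A\,(H_4+H_{2,2}+2H_{3,1}+2H_{2,1,1}).
\end{aligned}\tag{10}
$$

The harmonic polylogarithms are

$$
H_{a,b,\dots}(r)=\sum_{n_1>n_2>\dots>0}\frac{r^{n_1}}{n_1^a\,n_2^b\cdots}.
$$

The function $w_3$ is eq. (8) of [17] without its constant term.

These results were obtained for imaginary $x_T$, that is, for $r<0$. Since $l_T^2\le l_0^2-l_3^2$, the transform (8) is analytic for $|r|<1$, so they also hold for $0\le r<1$.

They remain finite at $r=1$. Every polylogarithm in $w_{1,2,3}$ has first index at least 2, except for a term $(1-1/r)H_{1,1}$ in $w_3$, which vanishes there. The limit is approached as $(1-r)$ times powers of $\ln(1-r)$.

#### 2.2.2 Virtual Corrections

We write $H(\mu=\sqrt s)=1+h_1a_s+h_2a_s^2+\dots$. In $4+\epsilon$ dimensions, the one-loop result of [4] has the form

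$$
d\hat\sigma_V=a_s\,d\hat\sigma_0\,\frac{\Gamma(1+\epsilon/2)}{\Gamma(1+\epsilon)}\Big(\frac{4\pi\mu^2}s\Big)^{-\epsilon/2}\Big[C_F\Big(-\frac{16}{\epsilon^2}+\frac{12}\epsilon\Big)+\mathcal V\Big].
$$

Here $d\hat\sigma_0$ is the $(4+\epsilon)$-dimensional Born term and $\mathcal V$ is the finite part computed there. The ratio of gamma functions equals $e^{\gamma_E\epsilon/2}\,[1-\frac38\zeta_2\epsilon^2+O(\epsilon^3)]$. Minimal subtraction then gives

$$
h_1=\mathcal V\big|_{\mu^2=s}+6\zeta_2C_F . \tag{11}
$$

The coefficient $h_2$ is not known for general kinematics. We determine it for heavy modes in sec. 3.2.

### 2.3 Phase space with recoil

We take the $x$ axis along $\vec k_T$. Momentum conservation gives $q_T=k_T+l_x+O(l^2/p)$.

The moments are dominated by $\delta,\,l\sim Q/N$ and $k_z\sim Q/\sqrt N$. The dependence on $l_z$ is removed, up to second order, by a shift of $k_z$. Hence

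$$
\sqrt s-Q=l^0+v_V\,\delta+v_G\,(\delta+l_x)+\frac{Q\,k_z^2}{2M_VM_G}. \tag{12}
$$

Terms odd in $k_z$ integrate to zero. The matrix element and $H$ can therefore be evaluated at the point (6), with an error of order $1/N$.

The $k_z$ integral is the same as at leading order. The $\delta$ integral runs over $\delta>0$ for selection A and over $\delta>\max(0,-l_x)$ for selection B. Relative to the Born term, it leaves the weights

$$
\begin{aligned}
\Omega_A(l)&=e^{-\lambda l^0}\,e^{-\lambda v_Gl_x},\\
\Omega_B(l)&=e^{-\lambda l^0}\Big[\theta(l_x)\,e^{-\lambda v_G|l_x|}+\theta(-l_x)\,e^{-\lambda v_V|l_x|}\Big].
\end{aligned}\tag{13}
$$

The weight $\Omega_A$ has the form (8), with $r=v_G^2$ and $\nu=Q/\bar N$.

The weight $\Omega_B$ is not the exponential of a linear function of $l$, so it does not factorize over successive emissions. However, $S$ is even in $l_x$, and the bracket in (13) may be replaced by

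$$
\tfrac12\big(e^{-\lambda v_G|l_x|}+e^{-\lambda v_V|l_x|}\big).
$$

Each of these terms has the representation

$$
e^{-\lambda v|l_x|}=\frac1\pi\int_{-\infty}^\infty\frac{v\,dy}{v^2+y^2}\;e^{iy\lambda l_x}. \tag{14}
$$

At fixed $y$ the weight again has the form (8), with $r=-y^2$. The scale $\nu$ does not depend on $y$, so $S_0$ comes out of the integral. We define the average

$$
\langle f\rangle_v=\frac2\pi\int_0^\infty\frac{v\,dy}{v^2+y^2}\;f(-y^2). \tag{15}
$$

The recoil factors of the two selections are then

$$
\boxed{\;\mathcal R_A=\mathcal R(v_G^2),\qquad \mathcal R_B=\tfrac12\Big[\langle\mathcal R\rangle_{v_V}+\langle\mathcal R\rangle_{v_G}\Big].\;}\tag{16}
$$

At each order $\mathcal R(-y^2)$ grows only as a power of $\ln y$, so the integrals converge absolutely.

Collecting the factors at $\mu=Q$, we obtain at leading power

$$
\boxed{\;\hat\sigma_{N}^{A,B}=\hat\sigma^{(0)}_N\;H(Q)\;S_0(Q/\bar N,Q)\;\mathcal R_{A,B}\big(a_s(Q/\bar N)\big).\;}\tag{17}
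$$

For $\mu_F\neq Q$, this is multiplied by

$$
\exp\Big[2\int_{\mu_F^2}^{Q^2}\frac{d\mu^2}{\mu^2}\,\big(B_\delta-A\ln\bar N\big)\Big],
$$

where $B_\delta=3C_Fa_s+\dots$ is the coefficient of $\delta(1-x)$ in the quark splitting function.

Eq. (16) can be checked at one loop without using (10) or (14). The probability of emitting one soft gluon is

$$
\frac{4g_s^2C_F}{l_T^2}\,\frac{d^3l}{2l^0(2\pi)^3}.
$$

Let $\xi=\lambda l_T$. Integrating $e^{-\lambda l^0}$ over the gluon rapidity gives $2K_0(\xi)$. A transverse weight $\omega$ therefore contributes

$$
16C_Fa_s\int_0^\infty\frac{d\xi}{\xi}\,K_0(\xi)\int_0^{2\pi}\frac{d\phi}{2\pi}\,(\omega-1).
$$

We expand $\omega$ in powers of $v\xi\cos\phi$ and use

$$
\frac1{j!}\int_0^\infty d\xi\,\xi^{j-1}K_0(\xi)\int_0^{2\pi}\frac{d\phi}{2\pi}|\cos\phi|^j
=\frac{2^{j-2}\,\Gamma(\frac j2)^2}{j!}\;\frac{\Gamma(\frac{j+1}2)}{\sqrt\pi\,\Gamma(\frac j2+1)}=\frac1{j^2}.
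$$

Only even $j$ contribute for A, while all $j$ contribute for B. Writing $\mathcal R_{X}=1+R_{X,1}a_s+R_{X,2}a_s^2+\dots$, we find

$$
R_{A,1}=4C_F\,{\rm Li}_2(v_G^2),\qquad R_{B,1}=8C_F\big[{\rm Li}_2(-v_V)+{\rm Li}_2(-v_G)\big]. \tag{18}
$$

This agrees with the evaluation of (16) in eq. (23) below.

Eq. (17) is inclusive in rapidity. For a rapidity cut, or for distributions at a general scattering angle, one keeps $k$ fixed. With $s_4=(p_1+p_2-k)^2-m^2$ and $\Delta=q_T-k_T$, eq. (7) gives

$$
E_V\frac{d\hat\sigma}{d^3k\,d\Delta}=\frac{\overline{|M_0|^2}\,H}{16\pi^2s}\int d^4l\;S(l)\;\delta(s_4-2q\cdot l)\;\delta(\Delta-l_x). \tag{19}
$$

The transform of this integral with $e^{-\eta s_4-ib\Delta}$ is (8), at $\lambda=2\eta M_G$ and $r=(v_G+ib/\lambda)^2$. Here $M_G$ and $v_G$ are evaluated with $k_T$ in place of $p$.

## 3 Results

### 3.1 Cross sections at NNLO and NNLL

We write the coefficient of $a_s^i$ in $\mathcal R(r)$ as $\sum_{n\ge1}e_i(n)\,r^n$. The harmonic sums are continued to complex $n$ by

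$$
S_1(n)=\psi(n+1)+\gamma_E,\qquad S_2(n)=\zeta_2-\psi'(n+1).
$$

From the series definition of the polylogarithms we have the following coefficients.

| Function | Coefficient of $r^n$ |
|---|---|
| $H_3-H_{2,1}$ | $(2/n-S_1)/n^2$ |
| $H_4+H_{2,2}+2H_{3,1}+2H_{2,1,1}$ | $S_1^2/n^2$ |
| $H_2^2=2H_{2,2}+4H_{3,1}$ | $(2S_2+4S_1/n-6/n^2)/n^2$ |

The two-loop term of $\mathcal R$ is $w_2+w_1^2/2$. Hence $e_1=4C_F/n^2$ and

$$
e_2(n)=\frac1{n^2}\Big[A_2+4\beta_0C_F\Big(\frac2n-S_1\Big)-8C_FC_A\,S_1^2+16C_F^2\Big(S_2+\frac{2S_1}n-\frac3{n^2}\Big)\Big]. \tag{20}
$$

Both functions are analytic for ${\rm Re}\,n>0$ and fall at least as fast as $\ln^2|n|/|n|^2$. For $f(r)=\sum e(n)\,r^n$ with such coefficients,

$$
f(-y^2)=-\int_{\frac14-i\infty}^{\frac14+i\infty}\frac{dn}{2\pi i}\;\frac{\pi}{\sin\pi n}\;e(n)\,y^{2n}. \tag{21}
$$

For $y<1$ this follows by closing the contour to the right. It extends to all $y>0$ by analyticity.

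On this contour, the average (15) turns $y^{2n}$ into $v^{2n}/\cos\pi n$. The kernel becomes $2\pi/\sin2\pi n$, which has residue $(-1)^j$ at $n=j/2$. Closing the contour to the right again gives, for $0<v\le1$,

$$
\langle f\rangle_v=\sum_{j\ge1}(-v)^j\,e(j/2). \tag{22}
$$

The one- and two-loop recoil coefficients for arbitrary masses are therefore the absolutely convergent series

$$
R_{A,i}=\sum_{n\ge1}v_G^{2n}\,e_i(n),\qquad R_{B,i}=\frac12\sum_{j\ge1}\big[(-v_V)^j+(-v_G)^j\big]\,e_i(j/2). \tag{23}
$$

We now expand (17) in $a_s=a_s(Q)$. With $L=\ln\bar N$, the coupling at the soft scale is $a_s(Q/\bar N)=a_s+2\beta_0La_s^2+\dots$. For either selection,

$$
\hat\sigma_N/\hat\sigma_N^{(0)}=1+a_sK^{(1)}+a_s^2K^{(2)}+\dots,
$$

where

$$
\begin{aligned}
K^{(1)}={}&8C_FL^2+g_1+R_1,\\
K^{(2)}={}&32C_F^2L^4+\tfrac{16}3\beta_0C_FL^3+\big[2A_2+8C_F(g_1+R_1)\big]L^2\\
&+\Big[C_FC_A\Big(\tfrac{1616}{27}-56\zeta_3\Big)-\tfrac{224}{27}C_Fn_f+2\beta_0R_1\Big]L+g_2+g_1R_1+R_2 .
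\end{aligned}\tag{24}
$$

The constants are

$$
g_1=h_1+c_1,\qquad g_2=h_2+h_1c_1+\tfrac12c_1^2+c_2 .
$$

Every logarithm in (24) is fixed by (11) and (18). With the three-loop cusp anomalous dimension and three-loop running, the same input makes (17) complete at NNLL for every $m$.

Suppose instead that the cuts were applied to the Born kinematics of the invariant mass formula [9]. This would set $R_1=R_2=0$. It would miss part of the NLO constant and give incorrect $L^2$ and $L$ terms at NNLO.

To match to fixed order, one subtracts from (17) its expansion through $O(a_s)$ and adds the inverse transform of the remainder to the NLO result. This step is needed because the $qg$ channel, although power suppressed, is numerically important at the LHC [5]. The gluon fusion contribution [6] is added separately.

The ultraviolet truncation $M_{VG}<M_s$ of [4] affects only $s>M_s^2$. For modes with $Q<M_s$, it changes the moments by terms suppressed by $(Q^2/M_s^2)^N$. Eq. (17) therefore holds for these modes in both the truncated and the untruncated scheme.

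### 3.2 Heavy graviton modes

For $m\gg M_V$, the vector boson at the point (6) is itself soft. We take $N\to\infty$ first and then expand in $M_V/m$.

For a soft photon in massless QCD, the leading-power amplitude is the tree-level eikonal factor times the non-radiative amplitude, up to terms of order $\alpha_s^3$ [18]. The argument carries over to $V$ in three steps.

1. The Ward identity reduces the attachments of $V$ to a collinear subgraph to a single eikonal vertex. This needs a conserved current and a soft momentum $k$, but not $k^2=0$. The vertex commutes with colour, so it factors out of the gluon corrections.

2. Attachments to the hard subgraph have no pole as $k\to0$ and are power suppressed. The same holds for graphs in which the graviton is emitted from the $V$ line.

3. The remaining graphs attach $V$ to a closed soft quark loop, and there are none for $W^\pm$. For $Z$, the loop with one gluon vanishes by colour. With two gluons, the vector part vanishes by charge conjugation and the axial part cancels within each massless doublet. With three gluons, the graph is of order $\alpha_s^3$.

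Through two loops, and for each quark chirality with coupling $g_V$, we therefore have

$$
M_{q\bar q\to VG}=g_V\Big(\frac{p_2\cdot\varepsilon^*}{p_2\cdot k}-\frac{p_1\cdot\varepsilon^*}{p_1\cdot k}\Big)M_{q\bar q\to G}. \tag{25}
$$

The corrections are of relative order $M_V/m$, up to logarithms.

The polarization sum of the squared eikonal factor is $4/M_V^2$. As a check, the Born matrix element of [4] becomes proportional to $m^6/(tu)=m^4/M_V^2$ in this limit.

The eikonal factor cancels in $H$, so $g_1$ and $g_2$ become those of $q\bar q\to G$. We extract them from eqs. (13) and (18) of [7]. In powers of $a_s$ at $\mu=Q$, the two-loop coefficient of $\delta(1-z)$ found there is

$$
C_F^2\Big(\tfrac{2293}{12}-70\zeta_2-124\zeta_3+4\zeta_4\Big)+C_FC_A\Big(-\tfrac{5941}{36}+\tfrac{328}9\zeta_2+92\zeta_3-6\zeta_4\Big)+C_Fn_f\Big(\tfrac{461}{18}-\tfrac{64}9\zeta_2+8\zeta_3\Big).
$$

The distributions $[\ln^k(1-z)/(1-z)]_+$ also contribute to the $L$-independent part of the moments:

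| $k$ | Two-loop coefficient | Constant in the moment |
|---|---|---|
| 1 | $4A_2-(320+128\zeta_2)C_F^2$ | $\zeta_2/2$ |
| 2 | $-16\beta_0C_F$ | $-2\zeta_3/3$ |
| 3 | $128C_F^2$ | $27\zeta_4/8$ |

Adding these terms, and treating the one-loop result in the same way, we get

$$
\begin{aligned}
g_1={}&C_F(16\zeta_2-20),\\
g_2={}&C_F^2\Big(\tfrac{2293}{12}-230\zeta_2-124\zeta_3+276\zeta_4\Big)+C_FC_A\Big(-\tfrac{5941}{36}+96\zeta_2+\tfrac{1180}9\zeta_3-46\zeta_4\Big)\\
&+C_Fn_f\Big(\tfrac{461}{18}-16\zeta_2+\tfrac89\zeta_3\Big).
\end{aligned}\tag{26}
$$

In this limit $v_G\to0$, so that

$$
\mathcal R_A=1,\qquad \mathcal R_B=\tfrac12\big(1+\langle\mathcal R\rangle_{v_V}\big).
$$

Eqs. (23), (24) and (26) give the complete soft plus virtual NNLO cross section for heavy modes. With the four-loop cusp anomalous dimension [19] and four-loop running, eq. (17) is then accurate to N³LL.

### 3.3 Sum over the tower

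Let $Q_*=M_V+p$ be the threshold of the lightest modes. For moments in $Q_*^2/s$, eq. (1) gives exactly

$$
\hat\sigma^{KK}_N=\int dm^2\,\rho(m)\,\Big(\frac{Q_*}{Q(m)}\Big)^{2N}\hat\sigma_N(m). \tag{27}
$$

At large $N$ the weight becomes $\exp[-Nm^2/(pQ_*)]$, so that $1-v_G^2=O(1/N)$. By sec. 2.2.1, we may set $v_G=1$ in the recoil factors through three loops. The mass integral then gives

$$
\hat\sigma^{KK}_N=\Big(\frac{R^2\,p\,Q_*}{4\pi N}\Big)^{d/2}\,\hat\sigma_N^{(0)}\Big|_{m\to0}\;\bar H\;S_0(Q_*/\bar N,Q_*)\;\mathcal R_{A,B}\Big|_{v_G=1}. \tag{28}
$$

Here $\bar H$ is the average of $H$ with this weight. It is the same for both selections.

For selection B, the bound $l^0\le\sqrt s-Q$ is uniform in $m$, so no new region appears as $m\to0$.

For selection A there is one more configuration. A hard jet may share the recoil with a light graviton of energy $xQ$, provided their combined mass squared is of order $Q^2/N$. We bound its contribution by power counting.

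Graviton emission has no collinear singularity, and its rate grows as $1/x^2$ in the soft limit [20]. For $x>1/N$, the mass constraint requires $\theta^2\lesssim1/(xN)$ and $m^2\lesssim xQ^2/N$, where $\theta$ is the angle to the jet. The weight of this region is

$$
\int_{1/N}^1\frac{x\,dx}{x^2}\;\frac1{xN}\,\Big(\frac xN\Big)^{d/2}\ \lesssim\ N^{-d/2}\;\frac{\ln N}N\qquad(d\ge2).
$$

The region $x<1/N$ has weight $N^{-d}$. Both are power suppressed relative to the factor $N^{-d/2}$ in (28).

### 3.4 Acceptance of the missing momentum cut

The Born term, the hard function, $S_0$ and the parton densities all cancel in the ratio of the two selections. In the $q\bar q$ channel,

$$
\frac{\sigma^B_N}{\sigma^A_N}=\frac{\langle\mathcal R\rangle_{v_V}+\langle\mathcal R\rangle_{v_G}}{2\,\mathcal R(v_G^2)} . \tag{29}
$$

Since $w_1$, $w_2$ and $w_3$ are known, this ratio is determined at leading power through N³LO. For the full tower one sets $v_G=1$. The ratio is then independent of $d$, of $M_s$ and of the couplings of $V$.

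If also $p\gg m_V$, both velocities equal one. The sums in the Appendix then give

$$
\begin{aligned}
R_{A,1}&=4\zeta_2C_F, & R_{A,2}&=\zeta_2A_2-34\zeta_4C_FC_A+20\zeta_4C_F^2,\\
R_{B,1}&=-8\zeta_2C_F, & R_{B,2}&=-2\zeta_2A_2-42\zeta_3\beta_0C_F+(12\zeta_4-64\chi)\,C_FC_A+(496\zeta_4+256\chi)\,C_F^2 ,
\end{aligned}\tag{30}
$$

where

$$
\chi=\sum_{n>k>0}\frac{(-1)^n}{n^3k}=2\,{\rm Li}_4(\tfrac12)+\tfrac1{12}\ln^42-\tfrac12\zeta_2\ln^22+\tfrac74\zeta_3\ln2-\tfrac{15}8\zeta_4\simeq0.087786 .
$$

For $n_f=5$, with $\alpha_s=\alpha_s(Q_*/\bar N)$, these become

$$
\begin{aligned}
\mathcal R_A&=1+0.698\,\alpha_s-0.305\,\alpha_s^2+\dots,\\
\mathcal R_B&=1-1.396\,\alpha_s+2.448\,\alpha_s^2+\dots,\\
\sigma_N^B/\sigma_N^A&=1-\tfrac{2\pi}3\,\alpha_s+4.214\,\alpha_s^2+\dots
\end{aligned}\tag{31}
$$

The missing momentum cut has no effect at leading order. At $\alpha_s=0.1$, it lowers the large-$N$ moments by 21% at one loop and by 17% at two loops.

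The expansion of $\mathcal R_B$ contains factorially growing terms. By non-abelian exponentiation, its $C_F^k\,a_s^k$ term has the coefficient $\langle w_1^k\rangle_v/k!$, averaged over the two velocities. This has sign $(-1)^k$, because ${\rm Li}_2(-y^2)\le0$.

For $y\ge1$, the inversion formula gives $-{\rm Li}_2(-y^2)\ge2\ln^2y$, and we also have $v/(v^2+y^2)\ge v/(2y^2)$. Hence

$$
\frac{|\langle w_1^k\rangle_v|}{k!}\ \ge\ \frac v\pi\,(8C_F)^k\,\frac{(2k)!}{k!}. \tag{32}
$$

This is the divergence that Salam and Slade found for symmetric cuts on two-body decays [13]. Here it occurs at leading power in the threshold limit.

Eq. (16) sums these terms if $\mathcal R$ is kept in exponential form. The integral then converges with the one- or two-loop exponent, because $w_1\le0$ and $w_2\to-\frac43\beta_0C_F\ln^3y^2$ at large $y$.

## 4 Conclusions

We have derived the all-order threshold form of the $Z/W^\pm$ plus graviton cross section with cuts on both the boson and the missing transverse momenta. The cuts produce the recoil factor (16), which we evaluated through two loops for arbitrary masses. It depends only on the two transverse velocities, so it also applies to other colourless pairs produced by quark annihilation.

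For every graviton mass, the accuracy is raised from NLO to NLO+NNLL, and all leading-power logarithms at NNLO are determined. For heavy modes, the soft plus virtual NNLO term is complete and the resummation reaches N³LL. The acceptance of the missing momentum cut is fixed at leading power through N³LO. At the endpoint of the tower it is independent of the parameters of the model.

Extending the N³LL result to all masses requires only the two-loop coefficient $h_2$. The size of the power corrections for realistic LHC cuts remains to be studied numerically.

## Appendix A: Sums at unit velocity

At $v=1$, eq. (22) equals the sum of $e(n)$ over the positive integers minus its sum over the half-integers $n=k-\frac12$. At the half-integers,

$$
S_1=2\sum_{i\le k}\frac1{2i-1}-2\ln2,\qquad S_2=4\sum_{i\le k}\frac1{(2i-1)^2}-2\zeta_2 .
$$

Let $t(a,b,\dots)$ denote the sum of $n_1^{-a}n_2^{-b}\cdots$ over odd integers $n_1>n_2>\dots>0$. Then $t(a)=(1-2^{-a})\zeta_a$, and from [21],

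$$
\begin{aligned}
t(2,1)&=-\tfrac12t(3)+t(2)\ln2,\\
t(2,2)&=\tfrac14t(4),\\
t(3,1)&=-\tfrac{37}{60}t(4)-\tfrac12\chi+t(3)\ln2,\\
t(2,1,1)&=\tfrac{11}{60}t(4)+\tfrac14\chi-\tfrac12t(3)\ln2+\tfrac12t(2)\ln^22 .
\end{aligned}
$$

The half-integer sums needed for (20) are

$$
\begin{aligned}
\sum S_1/n^2&=8\,[\,t(2,1)+t(3)-t(2)\ln2\,],\\
\sum S_1/n^3&=16\,[\,t(3,1)+t(4)-t(3)\ln2\,],\\
\sum S_2/n^2&=16\,[\,t(2,2)+t(4)\,]-8\zeta_2\,t(2),\\
\sum S_1^2/n^2&=16\,\big[\,2t(2,1,1)+t(2,2)+2t(3,1)+t(4)-2\big(t(2,1)+t(3)\big)\ln2+t(2)\ln^22\,\big].
\end{aligned}
$$

Together with the classical Euler sums, they give the following table.

| Summand | Integers | Half-integers |
|---|---|---|
| $1/n^a$ | $\zeta_a$ | $(2^a-1)\zeta_a$ |
| $S_1/n^2$ | $2\zeta_3$ | $\frac72\zeta_3$ |
| $S_1/n^3$ | $\frac54\zeta_4$ | $\frac{23}4\zeta_4-8\chi$ |
| $S_2/n^2$ | $\frac74\zeta_4$ | $\frac{15}4\zeta_4$ |
| $S_1^2/n^2$ | $\frac{17}4\zeta_4$ | $\frac{23}4\zeta_4-8\chi$ |

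Inserting the integer column in (20) gives $R_{A,2}$ of eq. (30). Inserting the difference of the two columns gives $R_{B,2}$.
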